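\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Derived functors of divided powers and the Bockstein operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breen, Mikhailov and Touz\'e determined, as strict polynomial functors of a free abelian group $A$, the derived functors $L_*\Gamma^d(A,1)$ for all $d$ and $L_*\Gamma^4(A,n)$ for all $n$. We give a short proof of both theorems. We compute the Bockstein operator explicitly in the iterated bar construction of $\Gamma(\Z)$, pass to an arbitrary $A$ by the Yoneda lemma, and read off the integral derived functors from the resulting complex.
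\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a finitely generated free abelian group and let $\Gamma(A)=\bigoplus_d\Gamma^d(A)$ be its divided power algebra. This article is concerned with the Dold--Puppe derived functors $L_i\Gamma^d(A,n)=\pi_i\Gamma^dK(A,n)$, where $K(A,n)$ is the simplicial group whose normalized chain complex is $A$ placed in degree $n$ \cite{DP}. We regard them as strict polynomial functors of $A$.

In topology, these functors describe the homology of Eilenberg--Mac Lane spaces, through a natural isomorphism
\[H_*(K(A,n+2);\Z)\simeq\bigoplus_{d\ge0}L_{*-2d}\Gamma^d(A,n)\]
(see \cite[Appendix B]{BMT}, and \cite{Za} for groups with torsion). In representation theory, they give the homology of the iterated Ringel duals of $\Gamma^d$ \cite{T3}.

\bigskip

We recall the earlier work. The underlying abelian groups are known from Cartan's seminar \cite{Ca}, and the functors of weights $2$ and $3$ from \cite{BP} and \cite{BM}. Over a field, the strict polynomial structure was found by Touz\'e \cite{T1}; other proofs appear in \cite[\S5]{BMT} and \cite{T2}. Over the integers, the two main theorems of Breen, Mikhailov and Touz\'e \cite[Thms 6.3 and 10.1]{BMT} describe:
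\begin{enumerate}
\item the algebra $L_*\Gamma(A,1)$, and with it $H_*(K(A,3);\Z)$;
\item the functors $L_*\Gamma^4(A,n)$ for all $n\ge1$.
\end{enumerate}
Their proof of (1) obtains the mod $p$ answer from quasi-trivial filtrations, splits these filtrations by $\Ext$-vanishing results, and identifies the Bockstein by a uniqueness argument. Their proof of (2) is an induction on $n$ in the spectral sequence of another filtration. That spectral sequence has nonzero differentials and leaves extension problems, which are solved with tables of $\Hom$ and $\Ext^1$ groups.

We prove (1) and (2) in full by a single method. In the iterated bar construction of $\Gamma(\Z)$, the generators of the mod $2$ homology lift to integral chains of the form $[a|\cdots|a]$, whose boundaries can be written down. This gives the mod $2$ homology \emph{together with its Bockstein}, for all $n$ and $d$. For $n=1$ the result is (1). In weight $4$ the Bockstein complex is visibly a direct sum of complexes of five elementary types, and (2) is the list of their boundaries, except in the degrees carrying $4$-torsion. These are settled by comparing the orders of two finite groups. No spectral sequence has to be analyzed, and no $\Ext$ group enters either computation.

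Several ingredients are due to others. The computation for $A=\Z$ follows the method of Eilenberg--Mac Lane \cite{EM} and Cartan, and formula \eqref{eq-key} is of the kind found in \cite[Exp.~8]{Ca}. The principle that an exponential functor is determined by its Hopf algebra in rank one is developed by Touz\'e in \cite{T2}; lemma \ref{lm-rank} is an easy case of it, which we prove directly. The use of the Bockstein for $n=1$ comes from \cite{BMT}. Kubrak and Prikhodko \cite{KP} likewise deduce the integral cohomology of $B\mathbb{G}_a$, which is dual to the case $A=\Z$, $n=1$, from its mod $p$ cohomology. The sequence \eqref{eq-odd} is what remains of the maximal filtration of \cite{BMT} when $2$ is inverted. The contribution of this article is the proof obtained by combining these ideas, especially for (2). No result of \cite{BMT,T1,T2,Ca} is used in it.

\bigskip

Section \ref{sec-prelim} collects the standard facts that we need. Section \ref{sec-modp} computes the mod $p$ derived functors and their Bockstein. The results (1) and (2) are stated and proved in sections \ref{sec-one} and \ref{sec-four}.

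\bigskip

\noindent{\it Notation}. Functors and their morphisms are strict polynomial over $\Z$, and $\PP_\Z$ denotes their category. When a prime $p$ is fixed, we put $V=A/p$ and write $V^{(r)}$ or $A/p^{(r)}$ for its $r$-th Frobenius twist, which has weight $p^r$. Divided and exterior powers of $V^{(r)}$ are taken over $\F_p$. We write $F[i]$ for $F$ placed in degree $i$. For $A=\Z^s$ with basis $e_1,\dots,e_s$, the elements $\gamma_\mu=\prod_i\gamma_{\mu_i}(e_i)$, $\mu\in\mathbb{N}^s$, form a basis of $\Gamma(A)$. The same notation is used in $\Gamma(V^{(r)})$. References to \cite{BMT} follow the arXiv numbering.

\section{Strict polynomial functors and bar constructions}\label{sec-prelim}

\subsection{Strict polynomial functors}
We refer to \cite[\S2]{FS} and \cite{Kr} for the following facts. The category $\PP_\Z$ is abelian. Exactness of a sequence and equality of morphisms can be tested on the groups $\Z^s$. If $F$ has weight $d$, then $F(\Z^s)$ is a direct sum of multiweight spaces $F(\Z^s)_\mu$ with $\sum\mu_i=d$, and morphisms preserve this decomposition. The Yoneda lemma gives
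\begin{equation}\label{eq-yoneda}
\Hom(\Gamma^{\mu_1}\ot\cdots\ot\Gamma^{\mu_s},F)\simeq F(\Z^s)_\mu .
\end{equation}
In particular $\Gamma^d$ is projective. The morphism $\Gamma^d\to F$ attached to $h\in F(\Z)$ sends $\gamma_d(a)$ to $a_*h$, where $a\in A$ is viewed as a map $\Z\to A$.

The \emph{Verschiebung} $\Gamma^{qp^r}(A)\twoheadrightarrow\Gamma^q(V^{(r)})$ is the morphism which sends $\gamma_{p^r\nu}$ to $\gamma_\nu$ and the other $\gamma_\mu$ to zero. For $p=2$, the comultiplication, the product and the Verschiebung form an exact sequence
\begin{equation}\label{eq-quad}
0\to\Gamma^2(V)\to V\ot V\to\Gamma^2(V)\to V^{(1)}\to0 ,
\end{equation}
in which the middle map has image $\Lambda^2(V)$.

\subsection{Bar constructions}
Let $R$ be a commutative differential graded algebra over $\Z$ or $\F_p$, with an additional grading by weight. We assume that each weight component is free of finite rank, and that the component of weight zero is the ground ring. The reduced bar construction $\Bb R$ is spanned by the symbols $[a_1|\cdots|a_q]$, of degree $q+\sum|a_i|$, where the $a_i$ have positive weight. Its differential is
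\[\partial[a_1|\cdots|a_q]=\sum_i\pm[\cdots|\partial a_i|\cdots]+\sum_i\pm[\cdots|a_ia_{i+1}|\cdots].\]
With the shuffle product it is an algebra of the same kind as $R$, and deconcatenation makes it a differential graded Hopf algebra. We put $B_n(A)=\Bb^{\,n}\Gamma(A)$, with $\Gamma(A)$ in degree zero, and use three classical properties (see \cite[Part I]{EM} and \cite[Chap.~X]{ML}).
\begin{enumerate}
\item[(B1)] The functor $\Bb$ preserves quasi-isomorphisms, and the product map $\Bb R\ot\Bb R'\to\Bb(R\ot R')$ is a quasi-isomorphism of Hopf algebras.
\item[(B2)] The suspension $\sigma:a\mapsto[a]$ commutes with $\partial$ up to sign. In homology it kills the decomposable classes, that is, the sums of products of two classes of positive weight.
\item[(B3)] There is an isomorphism of graded strict polynomial algebras $H_*(B_n(A))\simeq L_*\Gamma(A,n)$.
\end{enumerate}
For (B3), recall that $K(A,n+1)$ is homotopy equivalent to the diagonal of the bisimplicial group $[q]\mapsto K(A,n)^{\oplus q}$. The functor $\Gamma$ turns this group into the simplicial bar construction of $\Gamma K(A,n)$, and the Eilenberg--Zilber shuffle maps are multiplicative quasi-isomorphisms of strict polynomial functors.

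We also need the d\'ecalage isomorphisms of Bousfield and Quillen \cite[I.4.3.2]{Il}. They are induced by Koszul complexes, so they hold in $\PP_\Z$:
\begin{equation}\label{eq-dec}
L_*S^d(A,1)\simeq\Lambda^d(A)[d],\qquad L_iS^d(A,n)\simeq L_{i-2d}\Gamma^d(A,n-2)\quad(n\ge2).
\end{equation}

\begin{lemma}\label{lm-top}
Let $n\ge1$. Then $L_i\Gamma^d(A,n)=0$ for $i>nd$. The algebra $\bigoplus_dL_{nd}\Gamma^d(A,n)$ is isomorphic to $\Lambda(A[n])$ if $n$ is odd, and to $\Gamma(A[n])$ if $n$ is even.
\end{lemma}
\begin{proof}
By induction on $n$, a symbol $[a_1|\cdots|a_q]\in B_n(A)$ of weight $d$ has degree at most $q+(n-1)d\le nd$. In degree $nd$ we must have $q=d$, so each $a_i$ lies in the weight one part $A[n-1]$ of $B_{n-1}(A)$. The chains of degree $nd$ therefore form $A^{\ot d}$. The product of two weight one elements of $B_{n-1}(A)$ is $a\ot a'-(-1)^na'\ot a$ (for $n=1$, view $\Gamma^2(A)$ inside $A^{\ot2}$). The $d-1$ terms of the differential lie in distinct summands. Hence the cycles are the tensors on which every adjacent transposition acts by $(-1)^n$. Under the shuffle product these form the stated algebra.
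\end{proof}

\subsection{The Bockstein operator}
Let $C$ be a bounded complex of functors with finitely generated free values. Put $H_i=H_i(C)$ and $\Hb_i=H_i(C/p)$. Let $\rho:H_i\to\Hb_i$ be the reduction, $\delta:\Hb_i\to H_{i-1}$ the connecting map, and $\beta=\rho\delta$ the Bockstein. The map $\rho$ embeds $H_i/p$ in $\Hb_i$, and
\[(\im\beta)_i\subset H_i/p\subset(\ker\beta)_i .\]
For a given $A$, let $\tau_i$ be the number of summands $\Z/p^e$ with $e\ge2$ in the primary decomposition of $H_i(A)$.

\begin{lemma}\label{lm-bock}
On evaluating at $A$, we have
\[\dim\frac{H_i/p}{(\im\beta)_i}=\rk H_i+\tau_i,\qquad\dim\frac{(\ker\beta)_i}{H_i/p}=\tau_{i-1}.\]
In particular, if $(\Hb,\beta)$ is exact in degree $i$, then $H_i$ is finite and $\tau_i=\tau_{i-1}=0$. If $H_i$ is finite and $\tau_i=0$ for all $A$, then $\rho$ maps the $p$-primary part of $H_i$ isomorphically onto $(\im\beta)_i$.
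\end{lemma}
\begin{proof}
The complex $C(A)$ is a direct sum of shifts of $\Z$ and of complexes $\Z\xrightarrow{q}\Z$, for which the formulas are immediate.
\end{proof}

\section{The mod $p$ derived functors and their Bockstein}\label{sec-modp}

We fix a prime $p$ and put $\HH_n(A)=H_*(B_n(A)/p)$. For $n\ge1$ this is a Hopf algebra. Its product and coproduct are defined on integral chains, so $\beta$ is both a derivation and a coderivation. All the infinite tensor products below are finite in each weight.

\subsection{The description of $\HH_n(A)$}
Let $\JJ_n$ be the set of finite, possibly empty, sequences of integers $J=(j_1,\dots,j_r)$ with $0\le j_1\le\dots\le j_r\le n$. We call $J$ \emph{positive} if it has no zero entry. We write $r(J)$ for its length, and define its degree by
\[|\emptyset|=n,\qquad|(j,I)|=2|I|-j .\]
If $J=(j,I)$ and $|I|-j$ is odd, we put $J'=(j+1,I)$. In all other cases $J'$ is undefined. Since $|I|$ has the parity of the first entry of $I$ (or of $n$, if $I$ is empty), the sequence $J'$ belongs to $\JJ_n$ whenever it is defined.

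\begin{theorem}\label{thm-two}
Let $p=2$ and $n\ge1$, and put $V_J=V^{(r(J))}[\,|J|\,]$. There is an isomorphism of graded strict polynomial algebras
\[\HH_n(A)\simeq\bigotimes_{J\in\JJ_n\ \mathrm{positive}}\Gamma(V_J).\]
The restriction of the derivation $\beta$ to $\Gamma^q(V_J)$ is the sum of the maps
\begin{align*}
&\Gamma^q(V_J)\to\Gamma^{q-1}(V_J)\ot V_{J'}&&\text{if $J'$ is defined,}\\
&\Gamma^q(V_J)\to\Gamma^{q-2}(V_J)\ot V_{(1,J)}&&\text{if $|J|$ is odd.}
\end{align*}
The first map is the comultiplication. The second is the comultiplication followed by the Verschiebung $\Gamma^2(V_J)\to V_{(1,J)}$.
\end{theorem}

At odd primes we only need the case $n=1$.

\begin{theorem}\label{thm-odd}
Let $p$ be odd. There is an isomorphism of graded strict polynomial algebras
\[\HH_1(A)\simeq\Lambda(V[1])\ot\bigotimes_{r\ge1}\Big(\Gamma(V^{(r)}[2])\ot\Lambda(V^{(r)}[1])\Big).\]
The derivation $\beta$ vanishes on the exterior factors. On $\Gamma^q(V^{(r)}[2])$ it is the comultiplication, with target $\Gamma^{q-1}(V^{(r)}[2])\ot V^{(r)}[1]$.
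\end{theorem}

\subsection{Reduction to rank one}
We write $\Gamma(g)$ for the Hopf algebra over $\F_p$ with basis $\gamma_q(g)$, $q\ge0$, with the divided power product and the coproduct $\Delta\gamma_q=\sum_i\gamma_i\ot\gamma_{q-i}$. We write $\Lambda(g)$ for the algebra $\F_p[g]/g^2$.

\begin{lemma}\label{lm-rank}
Let $n\ge1$. Suppose given an isomorphism of Hopf algebras $\bigotimes_gX_g(g)\simeq\HH_n(\Z)$, where $g$ has weight $p^{r(g)}$, and where $X_g=\Lambda$ if $p$ and $|g|$ are both odd and $X_g=\Gamma$ otherwise. Then it extends to an isomorphism of graded strict polynomial algebras
\[\bigotimes_gX_g\big(V^{(r(g))}[\,|g|\,]\big)\simeq\HH_n(A).\]
For $A=\Z^s$, the algebra $\HH_n(A)$ with its Bockstein is the $s$-th tensor power of $\HH_n(\Z)$, and this isomorphism is the $s$-th tensor power of the given one.
\end{lemma}
\begin{proof}
We have $\Gamma(\Z^s)=\Gamma(\Z)^{\ot s}$. By (B1) and the K\"unneth formula, the map
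\[\kappa:\HH_n(\Z)^{\ot s}\to\HH_n(\Z^s),\qquad h_1\ot\dots\ot h_s\mapsto\prod_ie_{i*}h_i,\]
is an isomorphism of algebras commuting with $\beta$. Let $\pi_i:\Z^s\to\Z$ be the projections and $\Delta^{(s)}$ the iterated coproduct. Then $\kappa^{-1}=(\pi_{1*}\ot\dots\ot\pi_{s*})\Delta^{(s)}$, because the right-hand side is multiplicative and takes the correct value on each $e_{i*}h$. For $e=e_1+\dots+e_s$ it follows that $e_*=\kappa\Delta^{(s)}$.

Let $X_g=\Gamma$ and $r=r(g)$. The morphism $\Gamma^{qp^r}(A)\to\HH_n(A)$ attached to $\gamma_q(g)$ by the Yoneda lemma sends $\gamma_{qp^r}(e)=\sum_\mu\gamma_\mu$ to
\[e_*\gamma_q(g)=\sum_{\nu_1+\dots+\nu_s=q}\ \prod_ie_{i*}\gamma_{\nu_i}(g).\]
The term indexed by $\nu$ has multiweight $p^r\nu$. It is therefore the image of $\gamma_{p^r\nu}$, and all other $\gamma_\mu$ are sent to zero. So the morphism factors through the Verschiebung, and gives
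\[\Gamma^q(V^{(r)})\to\HH_n(A),\qquad\gamma_\nu\mapsto\prod_ie_{i*}\gamma_{\nu_i}(g).\]
If $X_g=\Lambda$, the same argument with $q=1$ gives a morphism $V^{(r)}\to\HH_n(A)$. It extends multiplicatively to $\Lambda(V^{(r)})$, since $p$ and $|g|$ are odd.

Now multiply all these morphisms together. On $\Z^s$ the result is the $s$-th tensor power of the given isomorphism, followed by $\kappa$. Hence it is bijective and multiplicative.
\end{proof}

\subsection{Proof of theorem \ref{thm-two}}
We write $[a]_q$ for the symbol $[a|\cdots|a]$ with $q$ entries, with $[a]_0=1$ and $[a]_q=0$ for $q<0$.

\smallskip
\noindent{\bf Step 1: Integral chains.}
For $K\in\JJ_{n-1}$, let $K+1\in\JJ_n$ be obtained by adding $1$ to each entry. Its degree is $|K|+1$. Every $J\in\JJ_n$ can be written uniquely as $(0^k,K+1)$, where $0^k$ stands for $k$ zeros. We define chains $a_J\in B_n(\Z)$, of degree $|J|$ and weight $2^{r(J)}$, by
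\[a_{(0^k)}=\gamma_{2^k}(1)\quad(n=0),\qquad a_{(0^k,K+1)}=[a_K]_{2^k}\quad(n\ge1).\]
Their squares are given by
\begin{equation}\label{eq-square}
a_J^2=\begin{cases}0&\text{if $|J|$ is odd,}\\2\lambda\,a_{(0,J)}\ \text{ with $\lambda$ odd}&\text{if $|J|$ is even.}\end{cases}
\end{equation}
The first case holds because $B_n(\Z)$ is graded commutative and torsion free. In the second case, put $t=2^k$. If $n=0$, or if $[a_K]$ has even degree, the coefficient of $a_{(0,J)}$ is $\binom{2t}{t}$. Otherwise $t$ is even and the coefficient is the signed number of $(t,t)$-shuffles, which is $\binom{t}{t/2}$. Both numbers are twice an odd integer.

\smallskip
\noindent{\bf Step 2: The homology for $A=\Z$.}
We show by induction on $n$ that the $a_J$ are cycles mod $2$ and define a quasi-isomorphism of algebras
\[\bigotimes_{J\in\JJ_n}\Lambda(a_J)\to B_n(\Z)/2 .\]
For $n=0$ this is the usual decomposition $\Gamma(g)=\bigotimes_k\Lambda(\gamma_{2^k}(g))$ over $\F_2$. For the inductive step, note that $\Bb\Lambda(a)$ has zero differential and is the Hopf algebra $\Gamma([a])$, with $\gamma_q([a])=[a]_q$. By (B1) we obtain a quasi-isomorphism of Hopf algebras
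\[\bigotimes_{K\in\JJ_{n-1}}\Gamma([a_K])\to B_n(\Z)/2 .\]
Decomposing each factor as in the case $n=0$ completes the induction.

In particular, for $n\ge1$ the Hopf algebra $\HH_n(\Z)$ is the tensor product of the $\Gamma(a_J)$ with $J$ positive. Lemma \ref{lm-rank} now gives the isomorphism of the theorem.

\smallskip
\noindent{\bf Step 3: The Bockstein.}
Let $J=K+1$ be positive and $a=a_K$. Write $\partial a=2b$ and $a^2=2c$. Then
\[\tfrac12\,\partial[a]_q=\sum\pm[a|\cdots|b|\cdots|a]+\sum\pm[a|\cdots|c|\cdots|a].\]
Here $b$ takes each of $q$ positions and $c$ each of $q-1$ positions. Modulo $2$ the two sums are the shuffle products $[a]_{q-1}\cdot[b]$ and $[a]_{q-2}\cdot[c]$. The chain $[b]$ represents $\beta a_J$. By \eqref{eq-square}, $[c]$ is congruent to $[a_{(0,K)}]=a_{(1,J)}$ if $|J|$ is odd, and is zero otherwise. Thus, in $\HH_n(\Z)$,
\begin{equation}\label{eq-key}
\beta\gamma_q(a_J)=\gamma_{q-1}(a_J)\,\beta a_J+|J|\,\gamma_{q-2}(a_J)\,a_{(1,J)} .
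\end{equation}

It remains to find $\beta a_J$. Put $a_{J'}=0$ when $J'$ is undefined. We claim that $\beta a_J=a_{J'}$ if $J$ is positive, and that $\beta a_J\equiv a_{J'}$ modulo decomposables for every $J\in\JJ_n$. For $n=0$ both sides are zero. Let $n\ge1$ and assume the claim for $n-1$.
\begin{itemize}
\item Let $J=K+1$ be positive. Then $J'$ is defined exactly when $K'$ is, in which case $J'=K'+1$. By (B2), $\beta a_J=\sigma\beta a_K=\sigma a_{K'}=a_{J'}$.
\item Let $J=(0^k,I)$ with $I$ positive and $k\ge1$, so that $a_J=\gamma_{2^k}(a_I)$. By \eqref{eq-key}, $\beta a_J$ is congruent to $a_{(1,I)}$ if $k=1$ and $|I|$ is odd, and to zero otherwise. This is $a_{J'}$, because $|(0^{k-1},I)|$ is even for $k\ge2$.
\end{itemize}

Finally let $A=\Z^s$, and let $\epsilon_i$ be the $i$-th unit vector of $\mathbb{N}^s$. By lemma \ref{lm-rank}, formula \eqref{eq-key} and the Leibniz rule, $\beta$ sends $\gamma_\nu\in\Gamma^q(V_J)$ to the sum of
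\[\sum_i\gamma_{\nu-\epsilon_i}\ot e_i\ \text{ (if $J'$ is defined)}\quad\text{and}\quad\sum_i\gamma_{\nu-2\epsilon_i}\ot e_i\ \text{ (if $|J|$ is odd)},\]
with $e_i$ taken in $V_{J'}$ and in $V_{(1,J)}$ respectively. These are the two maps of the statement.\qed

\subsection{Proof of theorem \ref{thm-odd}}
The algebra $\Gamma(\Z)/p$ is the tensor product of the algebras $T_r=\F_p[y_r]/y_r^p$ for $r\ge0$, where $y_r=\gamma_{p^r}(1)$. Since $T_r$ is isomorphic to the group algebra of $\Z/p$, the dual $\Ext_{T_r}(\F_p,\F_p)$ of $H_*(\Bb T_r)$ is an exterior algebra on a class of degree $1$, tensored with a polynomial algebra on a class of degree $2$. The periodic resolution, with maps $y_r$ and $y_r^{p-1}$, shows that these classes have weights $p^r$ and $p^{r+1}$. They are primitive for reasons of weight. Dualizing and applying (B1), we obtain an isomorphism of Hopf algebras
\[\HH_1(\Z)\simeq\bigotimes_{r\ge0}\Lambda(u_r)\ot\bigotimes_{r\ge1}\Gamma(v_r).\]
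Here $u_r=[y_r]$ and $v_r$ have weight $p^r$, and degrees $1$ and $2$.

The chain $[y_r]$ is an integral cycle, so $\beta u_r=0$. In $B_1(\Z)$ we also have
\[\partial[y_r|y_r^{p-1}]=\pm\frac{(p^{r+1})!}{(p^r!)^p}\,[y_{r+1}],\]
and this coefficient is divisible by $p$ exactly once. So $u_{r+1}$ lies in the image of $\beta$. The component of degree $2$ and weight $p^{r+1}$ is spanned by $v_{r+1}$. After rescaling the $v_r$, we therefore have $\beta v_r=u_r$ for all $r\ge1$.

We claim that $\beta\gamma_q(v_r)=\gamma_{q-1}(v_r)u_r$ for all $q$. Let $q\ge2$ and assume this for smaller values. As $\beta$ is a coderivation, the difference of the two sides is primitive. It has degree $2q-1\ge3$, whereas the primitives are spanned by the $u_r$ and $v_r$. So it vanishes. Lemma \ref{lm-rank} and the Leibniz rule now give the theorem.\qed

\section{The derived functors $L_*\Gamma(A,1)$ over the integers}\label{sec-one}

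\subsection{The description of $L_*\Gamma(A,1)$}
For $p$ odd, the differential described in theorem \ref{thm-odd} is the Koszul differential $\partial_{\mathrm{Kos}}$ of \cite[\S6.2]{BMT}. Its cycles form the \emph{Koszul kernel algebra} $K_{\F_p}(A/p)$.

For $p=2$ and $n=1$, the positive sequences are the $J=(1,\dots,1)$. They all have degree $1$, and $J'$ is never defined. Theorem \ref{thm-two} thus gives the algebra $\bigotimes_{r\ge0}\Gamma(V^{(r)}[1])$, with the derivation determined by the maps
\[\Gamma^q(V^{(r)})\to\Gamma^{q-2}(V^{(r)})\ot\Gamma^2(V^{(r)})\to\Gamma^{q-2}(V^{(r)})\ot V^{(r+1)} .\]
This is the skew Koszul differential $\partial_{\mathrm{SKos}}$ of \cite[\S6.3]{BMT}. Its cycles form the \emph{skew Koszul kernel algebra} $SK_{\F_2}(A/2)$.

\begin{theorem}[{\cite[Thm 6.3]{BMT}}]\label{thm-A}
Let $A$ be a finitely generated free abelian group.
\begin{enumerate}
\item[(i)] The algebra $D(A)=\bigoplus_dL_d\Gamma^d(A,1)$ is isomorphic to $\Lambda(A[1])$.
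\item[(ii)] For each prime $p$, the $p$-primary part ${}_{(p)}L_*\Gamma(A,1)$ is killed by $p$, and
\[L_*\Gamma(A,1)\ot\F_p\simeq\big(D(A)\ot\F_p\big)\oplus{}_{(p)}L_*\Gamma(A,1).\]
\item[(iii)] As a graded strict polynomial algebra, $L_*\Gamma(A,1)\ot\F_p$ is isomorphic to $K_{\F_p}(A/p)$ if $p$ is odd, and to $SK_{\F_2}(A/2)$ if $p=2$.
\end{enumerate}
\end{theorem}

\subsection{Proof of theorem \ref{thm-A}}

\begin{lemma}\label{lm-exact}
For every prime $p$, the weight $d$ component of $(\HH_1(A),\beta)$ is exact in all degrees other than $d$.
\end{lemma}
\begin{proof}
By lemma \ref{lm-rank} and the K\"unneth formula we may take $A=\Z$. For $p$ odd, $\HH_1(\Z)$ is the tensor product of $\Lambda(u_0)$, with zero differential, and of the complexes $\Gamma(v_r)\ot\Lambda(u_r)$ for $r\ge1$, with $\beta\gamma_q(v_r)=\gamma_{q-1}(v_r)u_r$.

The same holds for $p=2$. Indeed, let $u_r$ be the generator of weight $2^r$, and put $\gamma_q(v_{r+1})=\gamma_{2q}(u_r)$. Then $\Gamma(u_r)=\Lambda(u_r)\ot\Gamma(v_{r+1})$ as algebras, and \eqref{eq-key} gives the same differential.

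Each complex $\Gamma(v_r)\ot\Lambda(u_r)$ has homology $\F_p$, in weight zero. So the homology of $\HH_1(\Z)$ is $\Lambda(u_0)$, where $u_0$ has degree and weight $1$.
\end{proof}

Assertion (i) is a case of lemma \ref{lm-top}. Now apply lemma \ref{lm-bock} to the weight $d$ component of $B_1(A)$. By lemma \ref{lm-exact}, the group $L_i\Gamma^d(A,1)$ is finite for $i\ne d$, and all the $\tau_i$ vanish. This proves (ii). It also shows that $\rho$ maps $L_*\Gamma(A,1)\ot\F_p$ isomorphically onto $\ker\beta$. Since $\rho$ is multiplicative, (iii) follows.\qed

\section{The derived functors $L_*\Gamma^4(A,n)$ over the integers}\label{sec-four}

\subsection{The description of $L_*\Gamma^4(A,n)$}
In this section $V=A/2$. Two further functors occur in the answer:
\begin{align*}
\Phi^4(A)&=\im\big(\partial_{\mathrm{SKos}}:\Gamma^4(V)\to\Gamma^2(V)\ot V^{(1)}\big),\\
\Gamma^2_\Z(A/2^{(1)})&=\operatorname{coker}\big(\text{product}:\Gamma^3(A)\ot A\to\Gamma^4(A)\big).
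\end{align*}
The second definition is the one in \cite[Appendix A]{BMT}. There $\Phi^4(A)$ is defined as $L_3\Gamma^4(A,1)$, and the case $n=1$ of the next theorem shows that the two definitions of $\Phi^4$ agree.

\begin{theorem}[{\cite[Thm 10.1]{BMT}}]\label{thm-B}
Let $n\ge1$, and write $n=2m$ or $n=2m+1$. The graded strict polynomial functor $L_*\Gamma^4(A,n)$ is the direct sum of
\begin{align*}
&\bigoplus_{i=0}^{m-1}\Big(\Gamma^2(V)\ot V^{(1)}[3n+2i]\ \oplus\ \Gamma^2(V^{(1)})[2n+4i+1]\Big)\\
&\oplus\bigoplus_{i=0}^{m-1}\bigoplus_{j=2i}^{n-3}V^{(1)}\ot V^{(1)}[2n+2i+j+2]\\
&\oplus\bigoplus_{0\le2i<n}\Big(A/3\ot A/3^{(1)}[2n+4i]\ \oplus\ V^{(2)}[n+6i]\Big)
\end{align*}
and of the following terms. If $n$ is odd:
\[\Lambda^4(A)[4n]\oplus\Phi^4(A)[4n-1]\oplus\bigoplus_{i=0}^{m}\Lambda^2(V^{(1)})[2n+4i]\oplus\bigoplus_{i=0}^{m-1}\bigoplus_{j=2i}^{n-2}V^{(2)}[n+4i+j+2].\]
If $n$ is even:
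\[\Gamma^4(A)[4n]\oplus\bigoplus_{i=0}^{m-1}\Gamma^2_\Z(A/2^{(1)})[2n+4i]\oplus\bigoplus_{i=0}^{m-2}\bigoplus_{j=2i}^{n-3}V^{(2)}[n+4i+j+2].\]
\end{theorem}

\subsection{Proof of theorem \ref{thm-B}}
Put $H_k=L_k\Gamma^4(A,n)$. Lemma \ref{lm-top} deals with the degrees $k\ge4n$.

\smallskip
\noindent{\bf Step 1: The odd torsion.}
The map $S^4(A)\to\Gamma^4(A)$ sends a monomial $e^\mu$ to $\big(\prod\mu_i!\big)\gamma_\mu$. After inverting $2$, its cokernel has a summand $\Z/3$ for each $\mu$ of shape $(4)$ or $(3,1)$, and no others. The composite $\Gamma^4(A)\to A\ot\Gamma^3(A)\to A\ot A/3^{(1)}$ sends these $\gamma_\mu$ to a basis, and kills the other $\gamma_\mu$. So after inverting $2$ we have an exact sequence
\begin{equation}\label{eq-odd}
0\to S^4(A)\to\Gamma^4(A)\to A\ot A/3^{(1)}\to0 .
\end{equation}
By the Eilenberg--Zilber theorem, the derived functors of the last term reduce to $A/3\ot A/3^{(1)}[2n]$.

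We claim that, after inverting $2$, the part of $L_*\Gamma^4(A,n)$ in degrees less than $4n$ is
\[\bigoplus_{0\le2i<n}A/3\ot A/3^{(1)}[2n+4i].\]
This is trivial for $n=0$. For $n\ge1$, the isomorphisms \eqref{eq-dec} and induction show that $L_*S^4(A,n)$ lies in degrees greater than $2n$. The long exact sequence of \eqref{eq-odd} then gives
\[L_*\Gamma^4(A,n)\simeq L_*S^4(A,n)\oplus A/3\ot A/3^{(1)}[2n],\]
and the claim follows from \eqref{eq-dec}. In particular $H_k$ is finite for $k<4n$. It remains to find its $2$-primary part.

\smallskip
\noindent{\bf Step 2: The Bockstein complex in weight $4$.}
The generators of weight at most $4$ in theorem \ref{thm-two} correspond to the sequences $\emptyset$, $(j)$ and $(l,j)$, with $1\le l\le j\le n$. We denote them by
\[X=V[n],\qquad Y_j=V^{(1)}[2n-j],\qquad Z_{l,j}=V^{(2)}[4n-2j-l].\]
On these, $\beta$ is the identity $Y_j\to Y_{j+1}$ for $n-j$ odd, the identity $Z_{l,j}\to Z_{l+1,j}$ for $j-l$ odd, and zero otherwise. The Verschiebung terms are $\Gamma^q(X)\to\Gamma^{q-2}(X)\ot Y_1$ for $n$ odd, and $\Gamma^2(Y_j)\to Z_{1,j}$ for $j$ odd.

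The complex in weight $2$ is therefore the direct sum of the complexes
\[P_i=\big(Y_{n-2i-1}\xrightarrow{=}Y_{n-2i}\big),\qquad0\le i<m,\]
and of a complex $Q$, equal to $\Gamma^2(X)$ for $n$ even and to $\Gamma^2(X)\to Y_1$ for $n$ odd. The component of weight $4$ is the sum of the terms $\Gamma^4(X)$, $\Gamma^2(X)\ot Y_j$, $Y_j\ot Y_{j'}$ for $j<j'$, $\Gamma^2(Y_j)$ and $Z_{l,j}$. As a complex, it is the direct sum of the following pieces.
\begin{enumerate}
\item[(a)] For $n$ even, $\Gamma^4(X)$. For $n$ odd,
\[\Gamma^4(X)\to\Gamma^2(X)\ot Y_1\to\Gamma^2(Y_1)\to Z_{1,1}.\]
\item[(b)] The complexes $Q\ot P_i$, for $0\le i<m$.
\item[(c)] The complexes $P_i\ot P_{i'}$, for $0\le i<i'<m$.
\item[(d)] For $0\le i<m$ and $j=n-2i$, the following complex $D_i$, whose first term has degree $2n+4i+2$:
\begin{align*}
&\Gamma^2(Y_{j-1})\to Y_{j-1}\ot Y_j\to\Gamma^2(Y_j)\to Z_{1,j}&&\text{($n$ odd),}\\
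&\Gamma^2(Y_{j-1})\to(Y_{j-1}\ot Y_j)\oplus Z_{1,j-1}\to\Gamma^2(Y_j)&&\text{($n$ even).}
\end{align*}
\item[(e)] The complexes $Z_{l-1,j}\xrightarrow{=}Z_{l,j}$, for $2\le l\le j\le n$ with $j-l$ even.
\end{enumerate}

We determine the boundaries of each piece.

For $n$ odd, (a) is a shift of the weight $4$ component of $\HH_1(A)$. By lemma \ref{lm-exact} it is exact below degree $4n$. Its boundaries are $\Phi^4(A)[4n-1]$, $\Lambda^2(V^{(1)})[2n+4m]$ and $Z_{1,1}$.

For any complex $C$, the complex $C\ot P_i$ is the cone of an identity map. It is exact, and its boundaries are isomorphic to the graded functor $C\ot V^{(1)}[n+2i]$. So (b) contributes $\Gamma^2(V)\ot V^{(1)}[3n+2i]$, and for $n$ odd also $V^{(1)}\ot V^{(1)}[3n+2i-1]$. Similarly (c) contributes $V^{(1)}\ot V^{(1)}$ in degrees $2n+2i+2i'$ and $2n+2i+2i'+1$.

For $n$ odd, $D_i$ is the exact sequence \eqref{eq-quad} for $V^{(1)}$. Its boundaries are $\Gamma^2(V^{(1)})[2n+4i+1]$, $\Lambda^2(V^{(1)})[2n+4i]$ and $Z_{1,j}$. For $n$ even, the first map of $D_i$ is injective, with image $\Gamma^2(V^{(1)})[2n+4i+1]$. By \eqref{eq-quad}, the last map has cokernel $V^{(2)}[2n+4i]$.

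Finally, (e) is exact, with boundaries $Z_{l,j}$.

\smallskip
\noindent{\bf Step 3: The degrees without $4$-torsion.}
Let $k<4n$. Unless $n$ is even and $k=2n+4i$ with $0\le i<m$, step 2 shows that the complex is exact in degree $k$ or in degree $k+1$. Then $\tau_k=0$, and by lemma \ref{lm-bock} the $2$-primary part of $H_k$ is $(\im\beta)_k$.

\smallskip
\noindent{\bf Step 4: The degrees with $4$-torsion.}
Let $n$ be even, $k=2n+4i$ with $0\le i<m$, and $A=\Z^s$. The complex is exact in degree $k-1$, and its homology in degree $k$ has dimension $s$. By lemma \ref{lm-bock}, we have $H_k/2=(\ker\beta)_k$ and $\tau_k=s$.

Let $R$ be the sum of the pieces other than $D_i$. It is exact in degrees $k$ and $k+1$. Put $U=\beta R_{k+1}$, so that
\[H_k/2=\Gamma^2(V^{(1)})\oplus U .\]
The connecting map $\delta:R_{k+1}\to H_k$ kills $\beta R_{k+2}$, since $\delta\rho=0$. It therefore factors through $R_{k+1}/\beta R_{k+2}\simeq U$, and gives a section of the projection $H_k\to H_k/2\to U$. Hence the $2$-primary part of $H_k$ is $U\oplus G$, for a functor $G$ with $G/2\simeq\Gamma^2(V^{(1)})$. The group $G(\Z^s)$ has $s+\binom s2$ cyclic summands, and $\tau_k=s$ of these have order at least $4$. So its order is at least $4^s2^{\binom s2}$.

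Since $\Gamma^4$ is projective, the Verschiebung $\Gamma^4(A)\to G/2$ lifts to a morphism $f:\Gamma^4(A)\to G$. This morphism is surjective, because the values of $G$ are finite $2$-groups. The multiweight space $G(\Z^2)_{(3,1)}$ vanishes modulo $2$, so it is zero. By \eqref{eq-yoneda} there is no nonzero morphism $\Gamma^3(A)\ot A\to G$. Thus $f$ induces a surjection
\[\Gamma^2_\Z(A/2^{(1)})\twoheadrightarrow G .\]
The source has a summand $\Z/4$ for each $\mu$ of shape $(4)$, a summand $\Z/2$ for each $\mu$ of shape $(2,2)$, and vanishes in the other multiweights. Its order is $4^s2^{\binom s2}$, so the surjection is an isomorphism.

\smallskip
\noindent{\bf Step 5: Conclusion.}
By steps 3 and 4, the $2$-primary part of $H_*$ is the sum of the boundaries listed in step 2 and, for $n$ even, of the functors $\Gamma^2_\Z(A/2^{(1)})[2n+4i]$ with $0\le i<m$. Only the copies of $V^{(1)}\ot V^{(1)}$ and of $V^{(2)}$ need to be reindexed.

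For fixed $i<m$, the pieces (b) and (c) give one copy of $V^{(1)}\ot V^{(1)}$ in each degree from $2n+4i+2$ to $3n+2i-1$. These are the degrees $2n+2i+j+2$ with $2i\le j\le n-3$.

The copies of $V^{(2)}$ are the $Z_{l,j}$ with $j-l$ even, where $l\ge1$ for $n$ odd and $l\ge2$ for $n$ even. Fix $i$ with $0\le2i<n$. The copies with $j=n-2i$ lie in degrees $n+6i,\ n+6i+2,\dots$, and those with $j=n-2i-1$ in degrees $n+6i+3,\ n+6i+5,\dots$. Together they occupy the degree $n+6i$, and each degree from $n+6i+2$ up to $2n+4i$ for $n$ odd, or up to $2n+4i-1$ for $n$ even. This is the list in the statement.\qed

\subsection{The functor $\Phi^4$}
The statement of \cite[Thm 10.1]{BMT} also characterizes $\Phi^4$ as an extension. We include a short proof of this.

\begin{proposition}
Put $M=\Lambda^2(V)\ot V^{(1)}$ and $N=\Gamma^2(V^{(1)})$. Then $\Phi^4(A)$ is the unique nonsplit extension of $N$ by $M$ in $\PP_\Z$.
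\end{proposition}
\begin{proof}
By lemma \ref{lm-exact}, $\Phi^4(A)$ is the kernel of the composite
\[\Gamma^2(V)\ot V^{(1)}\twoheadrightarrow V^{(1)}\ot V^{(1)}\to\Gamma^2(V^{(1)}).\]
By \eqref{eq-quad} these two maps have kernels $M$ and $N$, so $\Phi^4$ is an extension of $N$ by $M$. Since $M(\Z)=0$, we have $\Hom(\Gamma^4,M)=0$. As $\Phi^4$ is a quotient of $\Gamma^4$, the extension does not split.

The kernel $K$ of the Verschiebung $\Gamma^4(A)\to N$ is the sum of $2\Gamma^4(A)$ and of the image of $\Gamma^3(A)\ot A$. Using the projectivity of $\Gamma^4$ and \eqref{eq-yoneda}, we obtain
\[\Ext^1(N,M)\simeq\Hom(K,M)\subset\Hom(\Gamma^3\ot\Gamma^1,M)\simeq M(\Z^2)_{(3,1)}\simeq\Z/2 .\qedhere\]
\end{proof}

\end{document}
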